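\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\coef}{coef}

\title[Higher $a$-numbers of Artin-Schreier covers]{Higher $a$-numbers of Artin-Schreier covers:\\ a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Groen stated a lower and an upper bound for the dimension of the kernel of the $n$-th power of the Cartier operator on an Artin-Schreier cover, extending work of Booher and Cais for $n=1$. We show that the upper bound is false as stated: it fails for $n=2$ on a curve of genus $32$ in characteristic $5$. We give a short proof of the lower bound in full generality and of two corrected upper bounds. The argument also proves the original upper bound in several cases, including $n=1$. It rests on the Riemann-Roch theorem and one local formula.
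\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic $p>0$. All curves are smooth, projective and connected over $k$. Let $\pi:Y\to X$ be an \emph{Artin-Schreier cover}, that is, a possibly branched Galois cover with group $\Z/p\Z$. Write $S\subset X(k)$ for its branch locus and $d_Q$ for the ramification break above $Q\in S$. These data and the curve $X$ determine the genus of $Y$, through the Riemann-Hurwitz formula
\begin{equation}\label{eqRH}
2g_Y-2=p(2g_X-2)+\sum_{Q\in S}(p-1)(d_Q+1).
\end{equation}
By the Deuring-Shafarevich formula \cite{Subrao} they also determine the $p$-rank of $Y$, which is the stable rank of the Cartier operator $V$. In general they do not determine the \emph{higher $a$-numbers}
$$a_Y^n:=\dim_k\ker\left(V^n:H^0(Y,\Om_Y^1)\to H^0(Y,\Om_Y^1)\right),\qquad n\geq 1,$$
so one looks for bounds.

For $p\nmid d$, let $\sigma_p(d,i,n)$ count the integers $l\not\equiv 1\bmod p^n$ with $0<l\leq\lceil id/p\rceil$ for which the $p$-adic digits of $(1-l)/d=c_0+c_1p+\cdots$ satisfy $c_0+\cdots+c_{n-1}\leq p-1-i$. For $0\leq h\leq\infty$, let $\sigma_p^h(d,i,n)$ count those that also satisfy $c_0+\cdots+c_{n-2}\leq h$. Thus $\sigma_p^\infty=\sigma_p$. Put
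\begin{align*}
L_j^n&:=\sum_{Q\in S}\sum_{i=j}^{p-1}\left(\left\lfloor\frac{id_Q}{p}\right\rfloor-\left\lfloor\frac{id_Q}{p}-\left(1-\frac1{p^n}\right)\frac{jd_Q}{p}\right\rfloor\right),\\
U_h^n&:=\sum_{Q\in S}\sum_{i=1}^{p-1}\left(\left\lfloor\frac{id_Q}{p}\right\rfloor-\left\lfloor\frac{id_Q}{p^{n+1}}\right\rfloor-\sigma_p^h(d_Q,i,n)\right).
\end{align*}
The main theorem of Groen \cite[Theorems 1.2 and 6.16]{Groen} asserts that $a_Y^n\geq L_j^n$ for $0\leq j\leq p-1$, and that
\begin{equation}\label{eqclaim}
a_Y^n\leq pa_X^n+U_\infty^n.
\end{equation}
The case $n=1$ is due to Booher and Cais \cite{BC}. Our aim is a simple proof of these bounds. However, the theorem cannot be proved at its stated strength, because \eqref{eqclaim} is false.

\begin{theorem}[Example~\ref{egtwo}]\label{thmfalse}
Let $p=5$, let $\lambda\in k$ satisfy $\lambda^4=3$, and let $Y$ be the cover of $X=\PP^1$ given by
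$$y^5-y=\lambda(x^8+x^{-8}).$$
Then $a_Y^2=26$, whereas $pa_X^2+U_\infty^2=24$.
\end{theorem}

We prove the lower bound exactly as stated, together with three valid forms of the upper bound.

\begin{theorem}\label{thmmain}
Let $\pi:Y\to X$ be an Artin-Schreier cover and let $n\geq1$.
\begin{enumerate}
\item[(i)] We have $a_Y^n\geq L_j^n$ for every $0\leq j\leq p-1$.
\item[(ii)] We have $a_Y^n\leq pa_X^n+U_0^n$.
\item[(iii)] We have $a_Y^n\leq pn\,a_X^1+U_1^n$.
\item[(iv)] Let $f\in k(X)$ be non-constant, with all pole orders prime to $p$. For all but finitely many $\lambda\in k^\times$, the cover $y^p-y=\lambda f$ satisfies \eqref{eqclaim}.
\end{enumerate}
\end{theorem}

The curve of Theorem~\ref{thmfalse} attains the bound (iii), and it shows that exceptional values do occur in (iv). Example~\ref{egone} shows that $U_1^n$ cannot be replaced by $U_2^n$ in (iii), even for covers of $\PP^1$ with one branch point. Note that every Artin-Schreier cover of $\PP^1$ belongs to a pencil as in (iv).

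\begin{corollary}\label{corcases}
The inequality \eqref{eqclaim} holds if $n=1$, if $p=2$, or if $p=3$ and $X$ is ordinary. If $p=2$ and $X$ is ordinary, then
$$a_Y^n=\sum_{Q\in S}\left(\frac{d_Q-1}{2}-\left\lfloor\frac{d_Q}{2^{n+1}}\right\rfloor\right).$$
\end{corollary}

So the bounds of Booher and Cais and the formula of \cite[Corollary 1.3]{Groen} are unaffected, and they receive short proofs here. In the setting of that formula the whole Ekedahl-Oort type is now known \cite{BGK}. We do not determine all pairs $(p,n)$ for which \eqref{eqclaim} can fail. In particular, we leave it undecided for $p=3$, $n\geq2$ and non-ordinary $X$.

\subsection{Structure of this paper}
Section~\ref{sec2} filters the regular differentials on $Y$ and expands them at the branch points. Section~\ref{sec3} computes $V^n$ on these expansions. Section~\ref{sec4} deduces Theorem~\ref{thmmain} and Corollary~\ref{corcases}. The counterexamples are in Section~\ref{sec5}, which does not depend on Section~\ref{sec4}.

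\subsection{Main differences with earlier proofs}
The arguments of \cite{BC} and \cite{Groen} describe the kernel of $V^n$ as a sheaf on $X$. They need a global equation with an auxiliary pole, splittings of $V^n$ with further auxiliary poles, a chain of exact sequences with skyscraper quotients, and Tango's theorem. Two observations replace all of this. First, the top coefficient of a differential $\sum\om_ry^r$ does not change when $y$ is translated, so each branch point may use its own equation. Second, in a suitable formal coordinate that equation is $y^p-y=t^{-d}$, and then $V^n$ takes monomials to monomials.

Several ingredients are borrowed. The filtration and the valuation formula in Section~\ref{sec2} are those of \cite[Section 3]{BC}. Dimension counts like Lemma~\ref{lemdim} are classical in the study of differentials as a Galois module; see \cite{VM}. Lemma~\ref{lemV} is a local version of the computation for the curves $y^p-y=x^d$ made by Pries \cite{Pries} for $n=1$ and by Groen \cite[Proposition 6.19]{Groen} in general. Restricting to one step of the filtration to get the lower bound is the idea of Booher and Cais. For $n=1$ and curves $y^p-y=f(x)$ with $f$ a polynomial, Cais and Ulmer \cite[Section 2]{CU} bound the image of that step directly, and our proof of (i) generalizes their estimate.

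\section{Differential forms on Artin-Schreier covers}\label{sec2}

We use the following standard facts \cite[Lemma 3.7.7 and Proposition 3.7.8]{Stichtenoth}. One has $k(Y)=k(X)(y)$ with $y^p-y\in k(X)$, and the Galois group is generated by $\tau:y\mapsto y+1$. Above $Q\in S$ lies a single point $P$, with different exponent $(p-1)(d_Q+1)$, and $p\nmid d_Q$. There is an element $y_Q\in y+k(X)$ such that $y_Q^p-y_Q$ has a pole of order exactly $d_Q$ at $Q$.

Fix $\lambda\in k^\times$. Extracting a $d_Q$-th root gives a uniformizer $t_Q$ of the completed local ring at $Q$ such that
\begin{equation}\label{eqlocal}
y_Q^p-y_Q=\lambda t_Q^{-d_Q}.
\end{equation}
One may take $\lambda=1$ for parts (i)--(iii) of Theorem~\ref{thmmain}. When $Q$ is understood we write $d=d_Q$ and $t=t_Q$.

Every meromorphic differential on $Y$ is uniquely $\om=\sum_{r=0}^{p-1}\om_ry^r$, where the $\om_r$ are meromorphic differentials on $X$. It has degree at most $r$ in $y$ if and only if $(\tau-1)^{r+1}\om=0$, and in that case
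\begin{equation}\label{eqtop}
(\tau-1)^r\om=r!\,\om_r.
\end{equation}
Hence the degree and the top coefficient $\om_r$ are unchanged when $y$ is replaced by $y_Q$. Since $\pi$ is \'etale over $X\setminus S$, it also follows that the top coefficient is regular on $X\setminus S$ whenever $\om$ is regular above $X\setminus S$.

Let $H:=H^0(Y,\Om_Y^1)$ and let $H_r\subseteq H$ consist of the differentials of degree at most $r$. For a subspace $W\subseteq H$ put
$$\gr_rW:=\{\om_r:\om\in W\cap H_r\},\qquad\text{so that}\qquad\dim W=\sum_{r=0}^{p-1}\dim\gr_rW.$$

At $Q\in S$ we expand each differential on $Y$ as
\begin{equation}\label{eqexp}
\om=\sum_{r=0}^{p-1}\sum_{b\in\Z}\alpha_{b,r}\,e_{b,r},\qquad e_{b,r}:=t^{-b}y_Q^r\,\frac{dt}{t},
\end{equation}
where $\alpha_{b,r}\in k$ vanishes for $b\gg0$. Set $v_Q:=\ord_P+1$. The orders of $t$, $y_Q$ and $dt$ at $P$ are $p$, $-d$ and $(p-1)(d+1)$, so
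\begin{equation}\label{eqval}
v_Q(e_{b,r})=(p-1-r)d-pb.
\end{equation}
These integers are pairwise distinct because $p\nmid d$. Therefore $v_Q(\om)$ is the least value of \eqref{eqval} among the terms occurring in $\om$. In particular,
\begin{equation}\label{eqreg}
\text{if $\om\in H$ and $\alpha_{b,r}\neq0$, then $pb<(p-1-r)d$.}
\end{equation}
For a differential $\xi$ on $X$, let $\coef_{Q,b}(\xi)$ be its coefficient of $t^{-b}dt/t$. If $\om\in H_r$, then $\coef_{Q,b}(\om_r)=\alpha_{b,r}$.

\begin{lemma}\label{lemdim}
Suppose $S\neq\emptyset$. Let $1\leq i\leq p-1$ and choose real numbers $0\leq\epsilon_Q<id_Q$. If $W\subseteq H$ is a subspace on which $v_Q>\epsilon_Q$ for all $Q\in S$, then
$$\dim\gr_{p-1-i}W\leq g_X-1+\#S+\sum_{Q\in S}\left\lfloor\frac{id_Q-\epsilon_Q}{p}\right\rfloor.$$
Equality holds when $W=H$ and all $\epsilon_Q=0$.
\end{lemma}

\begin{proof}
By \eqref{eqval}, the space $\gr_{p-1-i}W$ lies in $H^0(X,\Om_X^1(E))$, where
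$$E=\sum_{Q\in S}\left(\lfloor(id_Q-\epsilon_Q)/p\rfloor+1\right)Q>0.$$
Riemann-Roch gives the inequality. Likewise $\gr_{p-1}H\subseteq H^0(X,\Om_X^1)$ by \eqref{eqreg}. Add these $p$ estimates for $W=H$, using $\sum_{i=1}^{p-1}\lfloor id/p\rfloor=(p-1)(d-1)/2$, to get
$$g_Y\leq g_X+(p-1)(g_X-1)+\sum_{Q\in S}\frac{(p-1)(d_Q+1)}{2}.$$
This is an equality by \eqref{eqRH}, so each of the estimates is an equality.
\end{proof}

\section{Powers of the Cartier operator at a branch point}\label{sec3}

We recall the basic properties of the Cartier operator \cite{Cartier}. It is additive, satisfies $V(u^p\om)=uV(\om)$ and preserves regular differentials. It commutes with automorphisms, separable pullback and completion. In any formal uniformizer $t$ it is given by
$$V\left(\sum_b\beta_b\,t^{-b}\frac{dt}{t}\right)=\sum_b\beta_{pb}^{1/p}\,t^{-b}\frac{dt}{t}.$$
Since $V$ commutes with $\tau$, it preserves each $H_r$.

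Put $q:=p^n$. For an integer $0\leq C<q$ with base-$p$ expansion $C=\sum_{m=0}^{n-1}c_mp^m$, write
$$s(C):=c_0+\cdots+c_{n-1},\qquad s'(C):=c_0+\cdots+c_{n-2}.$$
For $s(C)\leq r\leq p-1$ define
$$\gamma_{r,C}:=\frac{(-1)^{s(C)}\,r!}{(r-s(C))!\,c_0!\cdots c_{n-1}!}\in\mathbb{F}_p^\times.$$
Given $Q\in S$ and $b\in\Z$, let $C(b)$ be the integer in $[0,q)$ with $b+C(b)d_Q\equiv0\bmod q$. Its digits are the first $n$ digits of the $p$-adic integer $-b/d_Q$.

\begin{lemma}\label{lemV}
If $\om$ has the expansion \eqref{eqexp}, then
$$V^n\om=\sum_{(b,r)}\left(\gamma_{r,C}\,\lambda^C\alpha_{b,r}\right)^{1/q}e_{(b+Cd)/q,\;r-s(C)},$$
where $C=C(b)$ and the sum runs over the pairs with $s(C)\leq r$.
\end{lemma}

\begin{proof}
Iterating \eqref{eqlocal} gives $y_Q=y_Q^q-\sum_{m=0}^{n-1}(\lambda t^{-d})^{p^m}$. Raise this to the power $r$. As $r<p$, the exponents in the multinomial expansion are base-$p$ digits, and we obtain
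$$y_Q^r=\sum_{0\leq C<q,\ s(C)\leq r}\gamma_{r,C}\,\lambda^C\,t^{-Cd}\,\bigl(y_Q^{r-s(C)}\bigr)^q.$$
Multiply by $\sum_b\alpha_{b,r}t^{-b}dt/t$ and apply $V^n$. The $q$-th powers come out of $V^n$, and the term $t^{-b-Cd}dt/t$ survives exactly when $C=C(b)$.
\end{proof}

\begin{corollary}\label{correl}
Let $\om\in H$ satisfy $V^n\om=0$. Let $(b,r)$ be a pair such that $C=C(b)$ satisfies $s(C)\leq r$, and suppose that $b\geq0$ or $C=0$. Then
\begin{equation}\label{eqrel}
\sum_{C'=C}^{q-1}\gamma_{r',C'}\,\lambda^{C'-C}\,\alpha_{b',r'}=0,
\end{equation}
where $b'=b-(C'-C)d$ and $r'=r+s(C')-s(C)$, and terms with $r'\geq p$ are omitted.
\end{corollary}

\begin{proof}
The pairs $(b',r')$ with $0\leq C'<q$ and $r'<p$ are precisely those that contribute to the same monomial as $(b,r)$ in Lemma~\ref{lemV}. So the sum of $\gamma_{r',C'}\lambda^{C'}\alpha_{b',r'}$ over these pairs vanishes. If $C'<C$, then $b\geq0$, so $b'\geq d$ and $\alpha_{b',r'}=0$ by \eqref{eqreg}. Now divide by $\lambda^C$.
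\end{proof}

\section{Bounds}\label{sec4}

\subsection{The lower bound}
The point is that $V^n$ maps regular differentials of small degree in $y$ to differentials that vanish to high order above $S$.

\begin{proof}[Proof of Theorem~\ref{thmmain}(i)]
If $j=0$ or $S=\emptyset$, then $L_j^n=0$. Assume otherwise, and put
$$M:=H_{p-1-j},\qquad W:=V^n(M)\subseteq M,\qquad\epsilon_Q:=(1-1/q)\,jd_Q.$$
Suppose $e_{b,r}$ occurs in the expansion at $Q$ of an element of $M$. Then $i:=p-1-r\geq j$, and $pb<id$ by \eqref{eqreg}. Since $pC\leq q\,s(C)$, the corresponding monomial in Lemma~\ref{lemV}, if there is one, satisfies
$$v_Q\left(e_{(b+Cd)/q,\;r-s(C)}\right)=id-\frac{pb}{q}+\left(s(C)-\frac{pC}{q}\right)d>\left(1-\frac1q\right)id\geq\epsilon_Q.$$
Thus $v_Q>\epsilon_Q$ on $W$. Rank-nullity and Lemma~\ref{lemdim} give
\[
a_Y^n\geq\dim M-\dim W=\sum_{i=j}^{p-1}\left(\dim\gr_{p-1-i}H-\dim\gr_{p-1-i}W\right)\geq L_j^n.\qedhere
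\]
\end{proof}

\subsection{Upper bounds for all covers}
Let $N$ be the kernel of $V^n$ on $H$. By \eqref{eqtop}, every element of $\gr_rN$ is killed by $V^n$ and regular outside $S$. We first show that certain polar terms cannot occur in it.

\begin{lemma}\label{lemvanish}
Let $\xi\in\gr_rN$, $Q\in S$ and $b\geq0$, and suppose that $C=C(b)$ satisfies $s(C)\leq r$. Then $\coef_{Q,b}(\xi)=0$ in each of the following cases, where $0\leq c<p$:
\begin{enumerate}
\item[(a)] $C=cp^{n-1}$;
\item[(b)] $C=cp^{n-1}+p^m$ with $m\leq n-2$, and $V^{m+1}\xi=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\xi=\om_r$ with $\om\in N\cap H_r$. It suffices to show that the terms of \eqref{eqrel} with $C'>C$ vanish. Since $\om$ has degree at most $r$, only those with $s(C')\leq s(C)$ can be non-zero. The top digit of $C'$ is at least $c$, so $C'-cp^{n-1}$ is a positive integer with digit sum $s(C')-c\leq s(C)-c$.

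In case (a) this is impossible. In case (b) it forces $C'=cp^{n-1}+p^{m'}$ with $m'>m$. Then $r'=r$, and $p^{m+1}$ divides $C'$ and hence $b'$. So $\alpha_{b',r'}=\coef_{Q,b'}(\xi)$, which is zero because $V^{m+1}\xi=0$.
\end{proof}

We collect the remaining polar terms in the sets
$$T_r^h:=\left\{(Q,b)\;:\;Q\in S,\quad 0\leq pb<(p-1-r)d_Q,\quad s(C(b))>r\ \text{ or }\ s'(C(b))>h\right\}.$$
The set $T_{p-1}^h$ is empty. For $i=p-1-r\geq1$ and fixed $Q$, there are $\lfloor id/p\rfloor+1$ integers $b$ in the given range. Those left out of $T_r^h$ are the $\lfloor id/p^{n+1}\rfloor+1$ multiples of $q$ and the integers $b=l-1$ with $l$ counted by $\sigma_p^h(d,i,n)$. Hence
\begin{equation}\label{eqcount}
\sum_{r=0}^{p-1}\#T_r^h=U_h^n.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thmmain}(ii) and (iii)]
Let $N_r^h\subseteq\gr_rN$ be the subspace on which $\coef_{Q,b}$ vanishes for all $(Q,b)\in T_r^h$. By \eqref{eqcount},
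$$a_Y^n=\sum_{r=0}^{p-1}\dim\gr_rN\leq U_h^n+\sum_{r=0}^{p-1}\dim N_r^h.$$
If $\xi\in N_r^h$ has $\coef_{Q,b}(\xi)\neq0$ for some $b\geq0$, then \eqref{eqreg} and the definition of $T_r^h$ give
\begin{equation}\label{eqpole}
s(C(b))\leq r\qquad\text{and}\qquad s'(C(b))\leq h.
\end{equation}

For $h=0$ this contradicts Lemma~\ref{lemvanish}(a). So $N_r^0$ consists of regular differentials on $X$ killed by $V^n$, and $\dim N_r^0\leq a_X^n$. This proves (ii).

For $h=1$, let $0\leq m<n$ and let $\xi\in N_r^1$ satisfy $V^{m+1}\xi=0$. We claim that $V^m\xi$ is regular. If not, then $\coef_{Q,b}(\xi)\neq0$ for some $Q\in S$ and some $b\geq0$ divisible by $p^m$. Since $V^{m+1}\xi=0$, we have $p^{m+1}\nmid b$, so the lowest non-zero digit of $C(b)$ is $c_m$. By \eqref{eqpole}, we are in case (a) of Lemma~\ref{lemvanish} if $m=n-1$ and in case (b) otherwise. This contradiction proves the claim. Thus $V^m$ induces a semilinear injection
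$$\frac{N_r^1\cap\ker V^{m+1}}{N_r^1\cap\ker V^m}\hookrightarrow H^0(X,\Om_X^1)\cap\ker V.$$
Summing over $m$ gives $\dim N_r^1\leq na_X^1$, which proves (iii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corcases}]
For $n=1$ the extra condition defining $\sigma_p^h$ is empty, so $U_0^1=U_\infty^1$. For any $n$ and $i\geq1$, the integers counted by $\sigma_p(d,i,n)$ have $c_0+\cdots+c_{n-1}\leq p-2$, so $U_{p-2}^n=U_\infty^n$. The first assertion now follows from (ii) and (iii), since ordinary curves have $a_X^n=0$ for all $n$. If $p=2$, then $\sigma_2(d,1,n)=0$, because a zero digit sum forces $l\equiv1\bmod2^n$. Both $L_1^n$ and $U_0^n$ then equal the stated sum.
\end{proof}

\subsection{The original upper bound in a pencil}
Setting $\lambda=0$ removes every term of \eqref{eqrel} except the first. This gives \eqref{eqclaim} for general $\lambda$.

\begin{proof}[Proof of Theorem~\ref{thmmain}(iv)]
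For every $\lambda\neq0$, the branch points are the poles of $f$ and the $d_Q$ are the pole orders. In \eqref{eqlocal} we may take $y_Q=y$ and choose $t_Q$ with $f=t_Q^{-d_Q}$, independently of $\lambda$. If $\om=\sum\om_ry^r$ is regular, then $(\om_0,\ldots,\om_{p-1})$ lies in the fixed finite-dimensional space
$$\bigoplus_{r=0}^{p-1}H^0(X,\Om_X^1(E_r)),\qquad E_r:=\sum_{Q\in S}\lceil(p-1-r)d_Q/p\rceil\,Q.$$
At $S$ this is \eqref{eqreg}. Away from $S$ it follows by repeatedly subtracting the top term, since $y$ is regular there.

For $\lambda\in k$, let $Z_\lambda$ be the subspace of this direct sum cut out by all the equations \eqref{eqrel}, at all $Q\in S$, with $\alpha_{b,r}=\coef_{Q,b}(\om_r)$. For $\lambda\neq0$, Corollary~\ref{correl} gives $a_Y^n\leq\dim Z_\lambda$. The equations are linear, with coefficients polynomial in $\lambda$. A minor that is non-zero at $\lambda=0$ has finitely many roots, so $\dim Z_\lambda\leq\dim Z_0$ for all but finitely many $\lambda$.

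On $Z_0$ we have $\coef_{Q,b}(\om_r)=0$ whenever $q\mid b$, so $V^n\om_r=0$. We also have $\coef_{Q,b}(\om_r)=0$ whenever $b\geq0$ and $s(C(b))\leq r$. So $\om_r$ is regular as soon as its coefficients indexed by $T_r^\infty$ vanish. By \eqref{eqcount}, $\dim Z_0\leq pa_X^n+U_\infty^n$.
\end{proof}

\section{Examples}\label{sec5}

In this section $p=5$, $X=\PP^1$, and $Y$ is given by $y^5-y=f$ with $f\in k[x,x^{-1}]$. Put $F:=f+f^5+\cdots+f^{5^{n-1}}$ and $w_{b,r}:=x^by^r\,dx/x$. From $y=y^q-F$ we get
\begin{equation}\label{eqglobal}
V^nw_{b,r}=\sum_{c=0}^r(-1)^c\binom rc\,y^{r-c}\,V^n\left(F^cx^b\frac{dx}{x}\right).
\end{equation}

\begin{example}\label{egtwo}
We prove Theorem~\ref{thmfalse}. Let $n=2$ and $f=\lambda(x^8+x^{-8})$, for now with any $\lambda\neq0$. Then $S=\{0,\infty\}$, both breaks equal $8$, and $g_Y=32$. By \eqref{eqval}, $w_{b,r}$ is regular when $5|b|<8(4-r)$, that is, when
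$$|b|\leq6,\,4,\,3,\,1\qquad\text{for}\qquad r=0,\,1,\,2,\,3\quad\text{respectively.}$$
These $13+9+7+3=32$ differentials form a basis of $H$.

With $z=x^8$ we have
$$F=\lambda(z+z^{-1})+\lambda^5(z^5+z^{-5}).$$
A term $z^u$ of $F^c$ contributes to \eqref{eqglobal} exactly when $25\mid b+8u$, or equivalently $u\equiv3b\bmod25$. For a basis element, $|u-3b|\leq5r+3|b|\leq19$. So the condition is $u=3b$, and then $(b+8u)/25=b$.

The exponents of $z$ in $F$ are $\pm1,\pm5$. Those in $F^2$ are among $0,\pm2,\pm4,\pm6,\pm10$. Those in $F^3$ are odd, and $c=3$ requires $|b|\leq1$. Hence the only contributions come from
$$(c,b)=(0,0),\quad(2,0),\quad(2,\pm2),\quad(3,\pm1).$$
The coefficient of $z^{\pm6}$ in $F^2$ is $2\lambda^6$. The coefficient of $z^{\pm3}$ in $F^3$ is $\lambda^3+3\lambda^7$, from the two decompositions
\begin{equation}\label{eqcancel}
3=1+1+1=5-1-1.
\end{equation}
Thus $V^2$ is unitriangular on $w_{0,0},\ldots,w_{0,3}$, it satisfies
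$$V^2w_{\pm2,2}=(2\lambda^6)^{1/25}\,w_{\pm2,0},\qquad V^2w_{\pm1,3}=-\bigl(\lambda^3(1+3\lambda^4)\bigr)^{1/25}\,w_{\pm1,0},$$
and it kills the other $24$ basis elements. Since $1+3\cdot3=0$ in $k$, we conclude that
$$a_Y^2=\begin{cases}26&\text{if }\lambda^4=3,\\24&\text{otherwise.}\end{cases}$$

We now evaluate the right side of \eqref{eqclaim}. Here $a_X^2=0$, $\sum_{i=1}^4\lfloor8i/5\rfloor=14$ and $\lfloor8i/125\rfloor=0$. We have $(1-l)/8\equiv3(l-1)\bmod25$, which gives the following digits.
$$\begin{array}{c|cccccc}
l&2&3&4&5&6&7\\\hline
(c_0,c_1)&(3,0)&(1,1)&(4,1)&(2,2)&(0,3)&(3,3)
\end{array}$$
For $i=1,2,3,4$ we need $l\leq2,4,5,7$ and $c_0+c_1\leq3,2,1,0$ respectively. Only $(i,l)=(1,2)$ and $(2,3)$ qualify. So $U_\infty^2=2(14-2)=24$, and \eqref{eqclaim} fails when $\lambda^4=3$. Only the second of these pairs has $c_0\leq1$, so $U_1^2=26$ and the bound of Theorem~\ref{thmmain}(iii) is attained.
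\end{example}

\begin{remark}
The example locates the error in \cite[Lemma 6.13]{Groen}. That lemma claims that each integer counted by $\sigma_p$ imposes a new linear condition on the kernel, on the grounds that the leading term of $f$ produces a pole that no other term can reach. But for $n\geq2$ the copies of $f$ enter $F$ raised to different powers of $p$, so a product involving non-leading terms can match the product of leading terms and cancel it, as in \eqref{eqcancel}. In the notation of that lemma, the triple $(\infty,2,3)$ corresponds to $w_{1,3}=y^3dx$, which is regular and is killed by $V^2$ when $\lambda^4=3$.
\end{remark}

\begin{example}\label{egone}
The inequality \eqref{eqclaim} also fails with one branch point. Let $n=6$ and $f=x^{312}+\mu x^{104}$ with $\mu^6=2$. Then $g_Y=622$, and the $w_{b,r}$ with $0<5b<312(4-r)$ form a basis of $H$. The twelve exponents of $x$ in $F$ have the following residues modulo $q=15625$.
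$$\begin{array}{c|rrrrrr}
m&0&1&2&3&4&5\\\hline
312\cdot5^m&312&1560&7800&7750&7500&6250\\
104\cdot5^m&104&520&2600&13000&2500&12500
\end{array}$$
A contribution to \eqref{eqglobal} requires a sum of $c\leq3$ of these residues that is congruent to $-b$, with $0<5b<312(4-c)$. Running through the sums of at most three entries gives the complete list:
$$\begin{array}{c|c|ll}
b&c&\text{sums}\\\hline
25&2&7800+7800,&2600+13000\\
75&2&7800+7750\\
5&3&1560+1560+12500,&520+2600+12500\\
13&3&312+7800+7500\\
15&3&1560+7800+6250\\
21&3&7750+7750+104,&13000+2500+104
\end{array}$$
Whenever a row has two sums, they are related by the identity $312+312=104+520$ multiplied by some $5^m$. They therefore give the same monomial of $F^c$, and its coefficient is a multiple of $(1+2\mu^6)^{5^m}=0$. So $V^6$ kills every basis element other than $w_{75,2}$, $w_{13,3}$ and $w_{15,3}$, and $a_Y^6\geq619$.

The integers counted by $\sigma_5$ correspond to the sums that use only the exponents $312\cdot5^m$. In terms of $(b,r)=(l-1,4-i)$ they are $(25,2)$, $(25,3)$, $(75,2)$, $(15,3)$ and $(13,3)$. The first four have $s'(C(b))=2$ and the last has $s'(C(b))=3$. As $\lfloor312i/5^7\rfloor=0$, we find
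$$U_\infty^6=617,\qquad U_2^6=618<a_Y^6.$$
The same list shows that $y^5-y=x^{312}$ has sixth $a$-number $617$. So the monomial need not maximize $a_Y^n$ among polynomials of a given degree.
\end{example}

\end{document}
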